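# Gottesman–Kitaev–Preskill error correction with arbitrarily strongly dephased resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleportation-based Gottesman–Kitaev–Preskill (GKP) error correction was recently reported to stop self-correcting when a common bath dephases its ancilla Bell pair. Here we show that this decoherence can be bypassed at any strength, using the same finite-energy pairs. A modified Bell measurement that corrects one quadrature per round makes the teleportation channel exactly independent of the bath, whatever its spectrum, temperature or memory. The price is 3 dB of squeezing. We prove that, for long teleportation chains, no choice of local phases and no decoder achieves a better error exponent. We also show that the reported accumulation of leakage is an effect of postselection. Finally, for general position couplings of the pairs to a non-Markovian Gaussian bath, we prove a fault-tolerance threshold that places no limit on the collective noise power.

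---

*Introduction.—* The GKP code stores a qubit in grid states of an oscillator [1]. Its Clifford gates are Gaussian, and its error correction (GKP–EC) can be carried out by teleporting the data through a GKP Bell pair made on a beam splitter [2]. Fault-tolerance thresholds are known for Gaussian random displacements [3] and for general independent Markovian noise of small strength [4]. These results do not cover resource states strongly coupled to an environment, or environments with memory.

Bhati, Bazylewicz and Korbicz [5] recently studied Bell pairs whose two modes couple through their positions to a common bath. They derived the teleportation Kraus operators and found numerically that leakage from the codespace grows over successive rounds before saturating. They concluded that the code no longer self-corrects. They left two problems open: finding a protection mechanism, and establishing fault tolerance.

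In this Letter, we solve both problems for pure dephasing of the pairs. We give a protocol whose channel does not depend on the bath (Theorem 1). We prove a matching converse, valid for arbitrary recovery operations (Theorem 2). We then allow unequal couplings, cross-talk, bath memory and back-action, and prove a threshold theorem (Theorem 3).

Several ingredients have precedents. Symmetry protection from collective noise is the idea behind decoherence-free subspaces [6], which has been applied to oscillators [7,8] and to qubit teleportation [9]. Walshe *et al.* [2] corrected one quadrature at a time, in order to use resources in which a squeezed state replaces a grid state. The relation between damped states and random displacements is developed in Refs. [10,11], and thresholds for qubits in Gaussian baths in Ref. [12]. To our knowledge, the three theorems below are new. All hold for normalizable, finite-energy states.

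*Notation and conventions.—* We set $\hbar=k_B=1$, $[\hat q,\hat p]=i$ and $\hat D(u,v)=e^{i(v\hat q-u\hat p)}$. We write $\mathcal G_v$ for the centered Gaussian density of variance $v$, and $\lfloor x\rceil$ for the multiple of $\sqrt\pi$ nearest to $x$.

Let $|0_L\rangle,|1_L\rangle$ be the ideal square-lattice codewords, and let $\hat N=e^{-\beta\hat n}$. The encoding is $\hat E\propto\hat N\sum_j|j_L\rangle\langle j|$, normalized by $\operatorname{tr}\hat E^\dagger\hat E=2$. We put $\hat\Pi_\beta=\hat E\hat E^\dagger$ and

$$\sigma^2=\tanh(\beta/2).$$

The squeezing is $-10\log_{10}(2\sigma^2)$ dB, and we assume $\sigma^2\le0.1$. The ideal decoder reads the logical operators $\bar Z=e^{i\sqrt\pi\lfloor\hat q\rceil}$ and $\bar X=e^{i\sqrt\pi\lfloor\hat p\rceil}$ [13].

To benchmark $n$ rounds, we encode half of $|\phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, teleport it $n$ times, and decode. The error $\epsilon_n$ is the infidelity with $|\phi\rangle$, averaged over all measurement outcomes.

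*Standard teleportation-based GKP error correction.—* The resource on modes $A,B$ is $|\Phi_\beta\rangle\propto(\hat E\otimes\hat E)|\phi\rangle$. Introduce the collective and differential modes

$$\hat x_\pm=(\hat q_A\pm\hat q_B)/\sqrt2,\qquad \hat y_\pm=(\hat p_A\pm\hat p_B)/\sqrt2 .$$

In these modes the resource is a product of two qunaught states $|\varnothing_\beta\rangle\propto\hat N\sum_k|k\sqrt{2\pi}\rangle$ [2].

For an input mode $I$, one measures $\hat q_I-\hat q_A$ and $\hat p_I+\hat p_A$. The outcome $\mathbf m$ gives the Kraus operator $\hat\Pi_\beta\hat D(-\mathbf m)$, up to a constant. Rounding both outcomes determines the Pauli correction, and the error decays with exponent $\pi/16\sigma^2$.

*Decoherence model.—* In Ref. [5], a thermal bath couples to $\hat Q=\hat q_A+\hat q_B$ before the pair is used. The self-Hamiltonians of the modes are neglected, and the bath-induced shear is compensated. Coherences between values $Q,Q'$ then acquire the factor $e^{-\tau(Q-Q')^2}$.

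This is the effect of a random kick $e^{ir\hat Q}$ with $r\sim\mathcal G_{2\tau}$. (Ref. [5] quotes the variance $2\tau^2$; the Fourier transform of the factor gives $2\tau$.) The Kraus operators become

$$\hat K(\mathbf m,r)\propto\hat D(r\mathbf e')\,\hat\Pi_\beta\,\hat D(-\mathbf m+r\mathbf e),\tag{1}$$

with $\mathbf e=\mathbf e'=(0,1)$.

The outcome-averaged leakage of this channel cannot accumulate. A measurement on $IA$ does not change the average state of $B$. Before feed-forward, the average output of every round is therefore $\operatorname{tr}_A\rho_{AB}$, whatever the input. For identically decohered pairs, the leakage after $n$ rounds equals that after one. The growth in Fig. 1(a) of Ref. [5] is conditioned on $\mathbf m=0$ in every round.

The relevant question is thus whether the logical information can be recovered. We show next that it can.

*Bath-independent teleportation.—* The kick shifts $\hat p_A+\hat p_B$, which is the combination that standard teleportation needs. It preserves $\hat q_A$, $\hat q_B$ and $\hat p_A-\hat p_B$.

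A GKP pair is invariant under parity on one mode, so it also supports teleportation with the opposite signs. We define a *q-round* as follows:

1. Measure $m_q=\hat q_I+\hat q_A$ and $m_p=\hat p_I-\hat p_A$.
2. Displace mode $B$ by $(\lfloor m_q\rceil,\,m_p)$.

Only the first outcome is rounded. In the Heisenberg picture, the output quadratures are

$$\hat q_O=\hat q_B+\lfloor\hat q_I+\hat q_A\rceil,\qquad \hat p_O=\hat p_I-(\hat p_A-\hat p_B).\tag{2}$$

Position is corrected, while momentum is transmitted with a small added error.

A *p-round* is the same operation with a quarter turn of the data beforehand and the inverse turn afterwards. The *alternating protocol* applies q-rounds and p-rounds in turn. It uses one pair per round and no joint operation on $A$ and $B$. Its displacements can be tracked in software, because they only shift later outcomes.

**Theorem 1.** *Let the pairs interact, before their use, with any environment that couples only to the operators $\hat Q_j=\hat q_{A_j}+\hat q_{B_j}$. The channel of the alternating protocol is then exactly the same as without the environment. With the ideal decoder,*

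$$\epsilon_n\le(n+2)\left[\operatorname{erfc}\sqrt{\frac{\pi}{32\sigma^2}}+10\,e^{-\pi/4\sigma^2}\right].\tag{3}$$

The first statement follows directly from Eq. (2). The joint evolution $\hat U$ of pairs and environment is a function of the $\hat Q_j$, with values in the operators on the environment. Since a pair is exposed only before its use, all of $\hat U$ can be placed before the first round.

Iterating Eq. (2) expresses the final quadratures through those of the input and through $\hat q_{A_j}$, $\hat q_{B_j}$ and $\hat p_{A_j}-\hat p_{B_j}$. All of these commute with $\hat U$, so $\hat U$ drops out of every expectation value. The environment may be non-Gaussian and shared by all rounds, and the shear needs no compensation.

Equation (3) is derived in Sec. I of the Supplemental Materials. Each rounding sees an error of variance at most $4\sigma^2$, compared with $2\sigma^2$ in noiseless standard GKP–EC. This factor of two is the 3 dB cost.

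*Optimality of the protocol.—* One might hope to reduce the cost by orienting the pairs differently, or by decoding the analog outcomes more carefully. Let us therefore rotate each half of each pair by an arbitrary preset angle before exposure, and rotate it back afterwards. Round $j$ then has the form (1), with arbitrary unit vectors $\mathbf e_j,\mathbf e'_j$ and independent kicks $r_j\sim\mathcal G_{2\tau}$.

We also allow any final recovery channel, depending on all outcomes. This class contains the alternating protocol, since parity on $A$ preserves $|\Phi_\beta\rangle$ and quarter turns commute with $\hat\Pi_\beta$. Let $\epsilon_n^*$ be the infimum of the error over the class.

**Theorem 2.** *For every $\tau>0$ and $n\ge2$,*

$$\frac{\pi}{32}\le\liminf_{\sigma\to0}\sigma^2\ln\frac1{\epsilon_n^*}\le\limsup_{\sigma\to0}\sigma^2\ln\frac1{\epsilon_n^*}\le\frac{\pi}{32}\Big(1+\frac1n\Big).\tag{4}$$

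*For $\tau=0$, the limit is $\pi/16$. If $\tau>0$ and no pair is rotated, the upper limit is at most $\pi/(16n)$ for every recovery.*

The proof, in Sec. II, counts dimensions. Each round supplies two real outcomes and one unknown kick, so half of the syndrome directions are lost.

Collective dephasing of any nonzero strength therefore halves the optimal exponent of a long chain, and the alternating protocol attains that optimum. The last statement identifies what fails in the setting of Ref. [5]: the same quadrature is damaged in every round, and no decoder can make up for this.

Theorem 2 concerns a chain of teleportations. If joint operations on $A$ and $B$ were allowed after exposure, one could extract the untouched differential modes and build a new pair. That would assume a resource preparation that is not itself exposed.

*Fault tolerance with non-Markovian baths.—* We now drop the symmetry of the coupling and consider

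$$\hat H(t)=\hat H_E+\sum_a\hat x_a\otimes\hat B_a(t),\qquad a=(j,\pm).\tag{5}$$

The bath is harmonic and starts in a centered Gaussian state, uncorrelated with the modes. Each $\hat B_{j\pm}(t)$ is linear in the bath quadratures and vanishes outside a preset window before pair $j$ is used. Positions are conserved, and the differential momenta evolve exactly as

$$\hat y_{j-}\mapsto\hat y_{j-}+\hat F_j+\sum_a\chi_{ja}\hat x_a .\tag{6}$$

Here $\hat F_j$ is the integrated bath force and $\chi$ is the response matrix, which includes the shear. Let $V$ be the symmetrized covariance matrix of the $\hat F_j$. With operator norms, define

$$s^2=\sigma^2+\|V\|+\frac{\|\chi\|^2}{2\sigma^2}.\tag{7}$$

The fluctuations of the collective forces $\hat B_{j+}$ do not enter $s$. If all $\hat B_{j-}$ vanish, then $V=\chi=0$.

Consider a circuit of Gaussian Clifford gates and homodyne readouts, both ideal. After every gate or idle step, each mode passes through a q-round and a p-round. Fresh data modes, including magic states, are supplied as a product of the intended logical state and a syndrome state confined to radius $6s$. These are states of the type used in Ref. [4].

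**Theorem 3.** *Suppose $s^2\le0.1$. There is a random set of bad locations, outside which the logical circuit is exactly ideal. For every set $I$ of locations,*

$$\Pr[\text{all of }I\text{ are bad}]\le p^{|I|},\qquad p=Ce^{-c/s^2},\tag{8}$$

*where $C,c>0$ are absolute constants.*

The proof is in Sec. III. Equation (8) defines local stochastic noise. The qubit threshold theorem [14] states that, under such noise with $p$ below a fixed $p_{\rm th}>0$, any circuit can be simulated to any accuracy with polylogarithmic overhead. Fault-tolerant computation is therefore possible whenever $s$ lies below an absolute constant.

This complements Ref. [4], which allows weak Markovian noise at every location. Here only the pairs are exposed, but their noise may have memory and an arbitrarily strong collective part.

*Realistic environments.—* Take one thermal bath per wire, with the Lorentz–Drude density $J(\omega)=2\gamma\omega\omega_c^2/(\omega^2+\omega_c^2)$ used in Ref. [5]. Successive pairs couple to it during disjoint windows of length $t$, through $(1+\eta)\hat q_A+(1-\eta)\hat q_B$ with $|\eta|\le1$. Section III D gives

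$$\|V\|\le2\eta^2\gamma t\,(4T+\omega_c),\qquad \|\chi\|\le6|\eta|\gamma\omega_ct .\tag{9}$$

Both bounds are independent of the number of rounds. For any $\gamma$, $T$ and $t$, sufficient squeezing and a sufficiently small mismatch $\eta$ thus bring the device below threshold.

A known mismatch with $|\eta|<1$ can be removed altogether. Squeezing the two halves before exposure, and undoing this afterwards, restores the coupling $\hat Q$.

*Estimation for realistic GKP platforms.—* For trapped ions, Ref. [5] estimates $\tau\simeq10$–$10^5$. Throughout this range, the bracket in Eq. (3) takes the following values.

| Squeezing | $\beta$ | Error bound per round |
|---|---|---|
| 10 dB | 0.1 | $4.7\times10^{-2}$ |
| 13 dB | 0.05 | $5.1\times10^{-3}$ |
| 16 dB | 0.025 | $7.4\times10^{-5}$ |

With independent kicks and compensated shear, a mismatch replaces $4\sigma^2$ by $4\sigma^2+8\eta^2\tau$ in the erfc term (Sec. I C). At 13 dB and $\tau=10$, a 1% mismatch raises the bound to $7.0\times10^{-3}$.

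*Summary and outlook.—* Collective dephasing of the Bell pairs does not prevent teleportation-based GKP–EC. The alternating protocol is insensitive to it at every strength, and its 3 dB cost is optimal for long chains. A fault-tolerance threshold persists in the presence of weak differential noise with memory and back-action.

These results concern the pure-dephasing limit. They give no protection against strong independent baths on $A$ and $B$, or when free rotation of the modes exposes both collective quadratures. The constants in Theorem 3 prove that a threshold exists but are far too loose to estimate it. Sharper constants, and an extension to baths acting during the gates, are natural next steps.

---

# Supplemental Materials

Throughout, $L=\sqrt{2\pi}$, and $[x]\in[-L/2,L/2)$ is the residue of $x$ modulo $L$. For a vector argument, $\mathcal G_v$ is the product density. We omit hats on operators.

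## I. Logical error of the alternating protocol

### A. Modular variables of damped states

The displacement expansion of the damping operator is

$$N\propto\int d^2\mathbf z\;e^{-|\mathbf z|^2/4\sigma^2}D(\mathbf z)\propto\int d^2\mathbf z\,\sqrt{\mathcal G_{\sigma^2}(\mathbf z)}\,D(\mathbf z).\tag{S1}$$

For a mode with quadratures $x,y$, the residues $[x]$ and $[y]$ commute, because $L^2=2\pi$. Their joint eigenbasis is $D(\mathbf z)|\varnothing\rangle$, where $|\varnothing\rangle$ is the ideal qunaught state and $\mathbf z\in\mathbb R^2/\Lambda$ with $\Lambda=L\mathbb Z^2$. By Eq. (S1), their joint density in $|\varnothing_\beta\rangle$ is

$$\mu(\mathbf z)=\frac1{\mathcal Z}\Big|\sum_{\lambda\in\Lambda}e^{i\theta_\lambda(\mathbf z)}\sqrt{\mathcal G_{\sigma^2}(\mathbf z+\lambda)}\Big|^2,\tag{S2}$$

with real phases $\theta_\lambda$.

The diagonal terms sum to the wrapped Gaussian density $\bar{\mathcal G}$. The cross terms form a signed measure $\nu$ of total variation at most

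$$\delta=\sum_{\lambda\ne0}e^{-|\lambda|^2/8\sigma^2}\le4.01\,e^{-\pi/4\sigma^2}.$$

In particular, $\mathcal Z\ge1-\delta$. For any event $\mathcal A$,

$$\mathcal Z\,[\mu(\mathcal A)-\bar{\mathcal G}(\mathcal A)]=\bar{\mathcal G}(\mathcal A^c)\,\nu(\mathcal A)-\bar{\mathcal G}(\mathcal A)\,\nu(\mathcal A^c).$$

Therefore

$$\boxed{|\mu(\mathcal A)-\bar{\mathcal G}(\mathcal A)|\le\frac{\delta}{1-\delta}\le5e^{-\pi/4\sigma^2}.}\tag{S3}$$

The same argument applies to the encoded input and its reference qubit $R$. The commuting variables $f_q,f_p$ are then defined by $e^{i\sqrt\pi q}Z_R=e^{i\sqrt\pi f_q}$ and $e^{i\sqrt\pi p}X_R=e^{i\sqrt\pi f_p}$. The lattice is $2\sqrt\pi\,\mathbb Z^2$, which only decreases $\delta$.

### B. Propagation of errors

For a fresh pair, define the commuting operators

$$a=\frac{[x_+]+[x_-]}{\sqrt2},\qquad b=\frac{[x_+]-[x_-]}{\sqrt2},\qquad c=-\sqrt2\,[y_-].$$

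Write $x_\pm=Lk_\pm+[x_\pm]$ and $k=k_++k_-$. Modulo $2\sqrt\pi$, we have

$$q_A\equiv\sqrt\pi k+a,\qquad q_B\equiv\sqrt\pi k+b,\qquad p_B-p_A\equiv c .$$

Suppose the input obeys $e^{i\sqrt\pi q_I}=Ze^{i\sqrt\pi f_q}$ and $e^{i\sqrt\pi p_I}=Xe^{i\sqrt\pi f_p}$. Here $Z$ and $X$ have eigenvalues $\pm1$, $Z$ commutes with $f_q$, $X$ commutes with $f_p$, and none of them acts on the fresh pair. We call $(f_q,f_p)$ the offset.

The function $e^{i\sqrt\pi\lfloor m\rceil}$ changes sign under $m\to m+\sqrt\pi$. Hence

$$e^{i\sqrt\pi\lfloor m_q\rceil}=Z(-1)^ke^{i\sqrt\pi\lfloor f_q+a\rceil}.$$

The factor $(-1)^k$ cancels against the one from $q_B$ in Eq. (2), giving the exact identities

$$\boxed{e^{i\sqrt\pi q_O}=e^{i\sqrt\pi\lfloor f_q+a\rceil}\,Z\,e^{i\sqrt\pi b},\qquad e^{i\sqrt\pi p_O}=X\,e^{i\sqrt\pi(f_p+c)}.}\tag{S4}$$

A q-round thus maps the offset to $(b,f_p+c)$. It causes no Pauli fault if the *test variable* $f_q+a$ has modulus below $\sqrt\pi/2$.

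Likewise, a p-round maps the offset to $(f_q-c,b)$ and has test variable $f_p+a$. For the ideal decoder, the test variables are the two components of the offset.

### C. Error bound

By the first part of Theorem 1, we may omit the bath. Start with $Z=Z_R$ and $X=X_R$.

By Eq. (S4), the final operators $\bar ZZ_R$ and $\bar XX_R$ are functions of the commuting modular variables of the input and the $2n$ qunaughts. The error $\epsilon_n$ is the probability that at least one of these two operators equals $-1$.

Equation (S4) holds for any choice of representatives of the residues. The two functions are therefore periodic. By Eq. (S3), we may replace all modular variables by independent, unwrapped Gaussians of variance $\sigma^2$. This changes the probability by at most $5(2n+1)e^{-\pi/4\sigma^2}$.

Now $a$, $b$ and the input offsets have variance $\sigma^2$, while $c$ has variance $2\sigma^2$. There are $n+2$ test variables:

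- Rounds 1 and 2 have $f_q+a_1$ and $f_p+c_1+a_2$.
- Round $j\ge3$ has $b_{j-2}\pm c_{j-1}+a_j$.
- The decoder has $b_n$ and $b_{n-1}\pm c_n$, with $b_0=f_p$.

Each has variance at most $4\sigma^2$. It therefore exceeds $\sqrt\pi/2$ in modulus with probability at most $\operatorname{erfc}\sqrt{\pi/32\sigma^2}$. The union bound gives Eq. (3).

With mismatched couplings, the kick changes $c$ by $-2\eta r$. This adds $8\eta^2\tau$ to its variance.

In noiseless standard GKP–EC, both quadratures are rounded in every round and each test has variance at most $2\sigma^2$. The same argument then gives the exponent $\pi/16\sigma^2$.

## II. Converse for arbitrary recovery operations

### A. Logical Kraus operators

Define the $2\times2$ matrix $M(\mathbf z)=E^\dagger D(\mathbf z)E$.

Insert Eq. (S1) twice in $ND(\mathbf z)N$, with integration variables $(\lambda-\mathbf z)/2\pm\mathbf d$. The Weyl phase is $\pm\frac12\,\mathbf d\wedge(\lambda+\mathbf z)$. The Gaussian integral over $\mathbf d$ gives

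$$ND(\mathbf z)N\propto\int d^2\lambda\;\exp\Big[-\frac{|\mathbf z-\lambda|^2}{8\sigma^2}-\frac{\sigma^2|\mathbf z+\lambda|^2}{8}\Big]D(\lambda).$$

Between ideal codewords, $D(\lambda)$ is a Dirac comb on $\sqrt\pi\,\mathbb Z^2$. At a lattice point it acts as a Pauli operator $W_\lambda$, up to a phase that we include in $W_\lambda$. Thus

$$M(\mathbf z)=\kappa\sum_{\lambda\in\sqrt\pi\mathbb Z^2}\exp\Big[-\frac{|\mathbf z-\lambda|^2}{8\sigma^2}-\frac{\sigma^2|\mathbf z+\lambda|^2}{8}\Big]W_\lambda .\tag{S5}$$

The normalization $\operatorname{tr}M(0)=2$ gives $\kappa\to1$ as $\sigma\to0$.

Fix $\lambda$, and let $\mathbf u$ range over a compact subset of the open square $(-\sqrt\pi/2,\sqrt\pi/2)^2$. One term dominates, so that uniformly in $\mathbf u$,

$$\boxed{M(\lambda+\mathbf u)=e^{-|\mathbf u|^2/8\sigma^2}\,[W_\lambda+o(1)].}\tag{S6}$$

Feed-forward displacements only relabel later outcomes, so we omit them. By Eq. (1), encoding followed by $n$ rounds has the Kraus operator

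$$[2\pi\operatorname{tr}M(0)^2]^{-n/2}\,D(r_n\mathbf e_n')\,E\,M(\mathbf z_n)\cdots M(\mathbf z_1),$$

up to a phase. Here $\mathbf z_j=-\mathbf m_j+r_j\mathbf e_j+r_{j-1}\mathbf e'_{j-1}$ and $r_0=0$.

Revealing $r_n$ to the recovery can only help it. The last displacement can then be undone, and $r_n\mathbf e_n$ absorbed into $\mathbf m_n$. Stacking the vectors gives

$$z=-m+Gr,\qquad z,m\in\mathbb R^{2n},\quad r\in\mathbb R^{n-1}.$$

Column $j$ of $G$ has $\mathbf e_j$ in block $j$ and $\mathbf e'_j$ in block $j+1$. This staircase form gives $G$ rank $n-1$ for all angles.

### B. Two indistinguishable noise histories

Let $P$ project onto the orthogonal complement of the range of $G$. Since $\operatorname{tr}P=n+1$, some coordinate unit vector $k\in\mathbb R^{2n}$ satisfies

$$|Pk|^2\le\frac{n+1}{2n}\le\frac34 .\tag{S7}$$

Put $\zeta=\frac{\sqrt\pi}2Pk$, and define $\Delta$ by $G\Delta=\sqrt\pi(1-P)k$. By compactness of the set of angles, $|\Delta|$ is bounded above and away from zero, uniformly in the angles.

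Consider outcomes with $|m+\zeta|\le\sigma^3$. For $|r|\le\sigma^3$, compare the noise histories $r$ and $r+\Delta$. They give, respectively,

$$z=\zeta+O(\sigma^3),\qquad z=\sqrt\pi\,k-\zeta+O(\sigma^3).$$

By Eq. (S7), all coordinates of $\zeta$ lie strictly inside $(-\sqrt\pi/2,\sqrt\pi/2)$. Equation (S6) therefore applies to every factor $M(\mathbf z_j)$. The two products are

$$e^{-|\zeta|^2/8\sigma^2}[\mathbb 1+o(1)],\qquad e^{-|\zeta|^2/8\sigma^2}[W+o(1)],$$

where $W$ is $X$ or $Z$.

For small $\sigma$, the two balls of histories are disjoint. Since $\tau>0$, their probability densities are bounded below independently of $\sigma$. The unnormalized state at outcome $m$ therefore contains a positive component of the form

$$c_1\,\sigma^{3(n-1)}e^{-|\zeta|^2/4\sigma^2}\;E\,\big[\,|\phi\rangle\langle\phi|+W|\phi\rangle\langle\phi|W+o(1)\big]E^\dagger ,$$

where $c_1>0$ is bounded away from zero as $\sigma\to0$.

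The first two terms in the bracket form a separable operator. It remains separable under $E$ and under any recovery. Its overlap with $|\phi\rangle$ is then at most half its trace.

Integrating over the outcomes, whose volume is of order $\sigma^{6n}$, gives for small $\sigma$

$$\boxed{\epsilon_n\ge c(n,\tau)\,\sigma^{9n}\exp\Big[-\frac{\pi|Pk|^2}{16\sigma^2}\Big].}\tag{S8}$$

Together with Eq. (S7), this proves the upper bound in Eq. (4). The lower bound follows from Eq. (3).

For unrotated pairs, $G$ acts only on the $n$ momentum coordinates. Within them, the complement of its range is spanned by $(1,-1,1,\dots)$. A momentum unit vector thus has $|Pk|^2=1/n$, and Eq. (S8) gives the bound $\pi/(16n)$.

For $\tau=0$, take outcomes with $z=\frac{\sqrt\pi}2k+O(\sigma^3)$. By Eq. (S5), the product of the $M(\mathbf z_j)$ is $e^{-\pi/32\sigma^2}[\mathbb 1+W+o(1)]$. Since $\mathbb 1+W$ has rank one, it leaves a product state. Hence $\epsilon_n\ge c(n)\,\sigma^{6n}e^{-\pi/16\sigma^2}$, which matches the exponent in Sec. I C. This completes the proof of Theorem 2.

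## III. Threshold for a Gaussian bath with memory

### A. Exact evolution

Let $B^0_a(t)$ denote $B_a(t)$ evolved freely under $H_E$. The commutators of these operators are numbers, and all $x_a$ are conserved. The Heisenberg operator is therefore exactly

$$B_a^H(t)=B_a^0(t)-i\sum_b\int_{t'<t}dt'\,[B_a^0(t),B_b^0(t')]\,x_b .$$

Integrating $\dot y_a=-B_a^H$ gives Eq. (6), with

$$F_j=-\int dt\,B^0_{j-}(t),\qquad \chi_{ja}=i\iint_{t'<t}dt\,dt'\,[B^0_{j-}(t),B^0_a(t')].\tag{S9}$$

As in Theorem 1, the entire evolution $U(x)$ can be placed before the circuit.

We will also need a tail bound for position in $|\varnothing_\beta\rangle$. The kernel of $N$ is

$$N(x,Y)\propto\exp\Big[-\frac{(x-Y)^2}{4\sigma^2}-\frac{\sigma^2(x+Y)^2}{4}\Big].\tag{S10}$$

The position density is proportional to $\sum_{Y,Y'\in L\mathbb Z}N(x,Y)N(x,Y')$. The summand is a centered Gaussian in $(x,Y,Y')$. As a continuous distribution, it has $x$-variance $v_0=1/4\sigma^2+\sigma^2/4$.

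Multiplying it by $e^{\lambda x}$ shifts its center and multiplies it by $e^{v_0\lambda^2/2}$. By Poisson summation, the lattice sum of a shifted Gaussian is at most that of the centered one [15]. Hence

$$\langle e^{\lambda x}\rangle\le e^{v_0\lambda^2/2}\le e^{\lambda^2/4\sigma^2}.\tag{S11}$$

### B. Moment bound for the modular momenta

Fix a set $S$ of $d$ pairs. Let $v\in\mathbb R^d$ collect their residues $[y_{j-}]$ after exposure. We prove

$$\boxed{\mathbb E\,e^{|v|^2/8s^2}\le5^d.}\tag{S12}$$

Condition on the positions $x'$ of all resource modes other than the differential modes in $S$. These positions commute with $U$ and with $v$. Let $|\Omega\rangle$ purify the bath.

By Eq. (S10), the wavefunction of the remaining $d$ modes before exposure is

$$\psi(x)=(L/\mathcal Z)^{d/2}\sum_{w\in x+L\mathbb Z^d}\sqrt{\mathcal G_{\sigma^2}(w)}\;h(x-w/2),\qquad h=\sqrt{\mathcal G_{1/4\sigma^2}}\,.$$

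After exposure, the state is the bath-vector-valued function $\Psi(x)=\psi(x)U(x,x')|\Omega\rangle$.

The amplitude for the residues $([x],[y])=(u,v)$ is the Zak transform $L^{-d/2}\sum_ke^{-iLk\cdot v}\Psi(u+Lk)$. Poisson summation turns it into

$$\mathcal Z^{-d/2}\sum_{w\in u+L\mathbb Z^d}\;\sum_{y\in v+L\mathbb Z^d}e^{iu\cdot y}\sqrt{\mathcal G_{\sigma^2}(w)}\;\tilde H_w(y),$$

where $\tilde H_w$ is the unitary Fourier transform of $h(x-w/2)U(x,x')|\Omega\rangle$. For $U=1$ this reproduces Eq. (S2), which confirms the normalization of $\psi$.

The function $\pi_w(y)=\|\tilde H_w(y)\|^2$ is a probability density. It describes the momentum after exposure when the initial state is the Gaussian wavepacket $h(x-w/2)$.

Apply the triangle inequality, and then Cauchy–Schwarz with the weight $\omega=e^{-|w|^2/4\sigma^2-|y|^2/8s^2}$. The joint density of the residues obeys

$$\mu(u,v\,|\,x')\le(1-\delta)^{-d}\Big(\sum_{w,y}\omega\Big)\sum_{w,y}\frac{\mathcal G_{\sigma^2}(w)\,\pi_w(y)}{\omega}.$$

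For a unimodal function $g\ge0$, one has $\sum_kg(u+Lk)\le\max g+L^{-1}\int g$. Thus

$$\sum_{w,y}\omega\le\big[(1+\sqrt2\sigma)(1+2s)\big]^d .$$

We also have $|v|\le|y|$ and $\mathcal G_{\sigma^2}(w)e^{|w|^2/4\sigma^2}=2^{d/2}\mathcal G_{2\sigma^2}(w)$. Integrating over $(u,v)$ and averaging over $x'$ gives

$$\mathbb E\,e^{|v|^2/8s^2}\le\Big[\frac{\sqrt2\,(1+\sqrt2\sigma)(1+2s)}{1-\delta}\Big]^d\;\tilde{\mathbb E}\,e^{|y|^2/4s^2}.\tag{S13}$$

Under $\tilde{\mathbb E}$, we draw $x'$ from its true distribution, $w$ from $\mathcal G_{2\sigma^2}$, and $y$ from $\pi_w$.

The final momenta are commuting linear observables, and the wavepacket and bath are Gaussian. Their distribution can therefore be computed from the positive Wigner function. By Eq. (6), $y$ is a sum of three independent terms:

- the initial momentum, which is Gaussian with covariance $\sigma^2\mathbb 1$;
- the force, which is Gaussian with a principal submatrix of $V$ as its covariance;
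- the back-action $\chi x$, where $x$ now includes the coordinates $x'$.

The coordinates of $x$ are independent. Those of the differential modes in $S$ are centered Gaussians of variance $1/4\sigma^2+\sigma^2/2\le1/2\sigma^2$. The others obey Eq. (S11). By the definition (7) of $s$,

$$\tilde{\mathbb E}\,e^{\lambda\cdot y}\le e^{s^2|\lambda|^2/2}\qquad\text{for all }\lambda\in\mathbb R^d .$$

Average this inequality over $\lambda=g/(\sqrt2s)$, with $g$ a standard Gaussian vector. The result is $\tilde{\mathbb E}\,e^{|y|^2/4s^2}\le2^{d/2}$.

For $\sigma^2\le s^2\le0.1$, we have $2(1+\sqrt2\sigma)(1+2s)/(1-\delta)<5$. Equation (S12) now follows from Eq. (S13).

### C. Local stochastic faults

Call each pair and each fresh data mode a *source*. A pair has the variables $([x_+],[x_-],[y_-])$ after exposure. A fresh mode has its syndrome, which serves as its initial offset. Let $\xi_S$ collect the variables of a set $S$ of sources.

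The position residues are unaffected by the bath and are independent. By Fourier invariance of $|\varnothing_\beta\rangle$, each obeys Eq. (S12) with $d=1$.

Cauchy–Schwarz between the position and momentum residues then gives a factor $5^{3/2}<12$ per pair. A fresh mode contributes at most $e^{36/16}<12$. Hence

$$\mathbb E\,e^{|\xi_S|^2/16s^2}\le12^{|S|}.\tag{S14}$$

All source variables commute with each other and with the initial logical operators. The initial logical state is independent of them. We may therefore condition on their values.

The Fourier, shear and SUM gates act on the logical operators as the corresponding Clifford gates, and they act linearly on the offsets. By Eq. (S4), the conditioned circuit is the ideal logical circuit, with Pauli faults determined by the test variables.

Take a location to be either a gate with its trailing rounds, or a readout. After a q-round and a p-round, the offset is $(b_1-c_2,\,b_2)$, regardless of its earlier value. The tests at location $i$ therefore involve a set $S_i$ of at most eight sources. These are its own pairs and the sources immediately preceding it. Each source belongs to at most two of the sets $S_i$.

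Each test is a linear form in $\xi_{S_i}$. The squared coefficient norms of $a$, $b$ and $c$ are 1, 1 and 2. After a gate, the squared norms of the offsets are at most 6 for $f_q$, attained by SUM, and 4 for $f_p$, attained by the shear. The tests $f_q+a_1$ and $f_p+c_1+a_2$ thus have squared norm at most 7, as do the readout tests.

Call location $i$ bad if $|\xi_{S_i}|^2\ge\pi/28$. At any other location, every test is below $\sqrt\pi/2$ in modulus, so the location acts ideally. This definition does not depend on which gate is chosen, so it also covers classically controlled Clifford gates.

If all locations in $I$ are bad, then $S=\bigcup_{i\in I}S_i$ satisfies $|S|\le8|I|$ and $|\xi_S|^2\ge\pi|I|/56$. Markov's inequality and Eq. (S14) give

$$\boxed{\Pr[\text{all of }I\text{ are bad}]\le\big(12^8\,e^{-\pi/896s^2}\big)^{|I|}.}$$

This proves Theorem 3. Non-Clifford gates are implemented from magic states by gadgets of constant size, which changes $p$ only by a constant factor.

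### D. Ohmic spectral density with Lorentz–Drude cutoff

Let $B$ be the bath operator of one wire. In the normalization of Ref. [5],

$$\tfrac12\langle\{B(t'),B(0)\}\rangle=\frac1\pi\int_0^\infty d\omega\,J(\omega)\coth\frac{\omega}{2T}\cos\omega t',$$

$$i[B(t'),B(0)]=\frac2\pi\int_0^\infty d\omega\,J(\omega)\sin\omega t'=2\gamma\omega_c^2e^{-\omega_ct'}\qquad(t'>0).$$

Within the window of pair $j$, we have $B_{j+}=\sqrt2B$ and $B_{j-}=\sqrt2\,\eta B$.

Given a real vector $\lambda$, let $g$ be the function equal to $\lambda_j$ on window $j$ and zero elsewhere. Then $\|g\|_2^2=t|\lambda|^2$, and Parseval's identity gives

$$\lambda^TV\lambda\le2\eta^2t\,|\lambda|^2\sup_\omega J(\omega)\coth\frac{\omega}{2T}.$$

Since $\coth x\le1+1/x$, the supremum is at most $\gamma(\omega_c+4T)$.

The retarded kernel has $L^1$ norm $2\gamma\omega_c$. By Young's inequality, its matrix $\mathcal K$ of window integrals obeys $\|\mathcal K\|\le2\gamma\omega_ct$. Equation (S9) gives $\chi=(2\eta\mathcal K,\;2\eta^2\mathcal K)$. Therefore

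$$\boxed{\|V\|\le2\eta^2\gamma t\,(4T+\omega_c),\qquad\|\chi\|\le4|\eta|\sqrt{1+\eta^2}\,\gamma\omega_ct .}$$

Different wires form separate diagonal blocks, so these bounds hold for the whole circuit. For $|\eta|\le1$, they imply Eq. (9).
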